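\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\rf}[1]{\langle #1\rangle\rangle}
\DeclareMathOperator{\PSh}{\mathbf{PSh}}
\DeclareMathOperator{\Sh}{\mathbf{Sh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
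\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Geometric morphisms between toposes of monoid actions: transfinite pro-\'etale factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the (terminal-connected, \'etale) factorization of essential geometric morphisms $\PSh(M)\to\PSh(N)$ to arbitrary geometric morphisms. Contrary to a general statement in the literature, it does not suffice to replace \'etale by pro-\'etale: for a fixed monoid $M$, this works for all morphisms if and only if $M$ is right-factorably finitely generated. The correct right class consists of the transfinite composites of pro-\'etale morphisms. For every $M$ we find the optimal bound on the number of pro-\'etale factors needed, and we show that every ordinal occurs for some $M$. Along the way we prove that every Grothendieck topos is pro-\'etale over a topos of monoid actions.
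\end{abstract}

\tableofcontents

\section{Introduction}

For a monoid $M$, let $\PSh(M)$ be the topos of right $M$-sets. In \cite{HR}, Hemelaer and Rogers translate several factorization systems for geometric morphisms $f:\PSh(M)\to\PSh(N)$ into algebra. Their analysis of \'etale morphisms, and dually of complete spreads, rests on the (terminal-connected, \'etale) factorization
\[
\PSh(M)\longrightarrow \PSh(N)/f_!(1)\longrightarrow \PSh(N),
\]
which is a case of a construction of Caramello \cite[\S4.7]{Car} and requires $f$ to be essential. For general $f$ they refer to the (terminal-connected, pro-\'etale) factorization of Osmond \cite[Theorem 5.4.10]{Osm}, and leave its study open \cite[Remark 4.19]{HR}. That factorization has since been developed by Caramello and Osmond \cite{CO}. Both \cite{Osm} and \cite{CO} assert that it exists for every geometric morphism between Grothendieck toposes.

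In this article we remove the hypothesis that $f$ is essential. The first thing to say is that the assertion just quoted is false: pro-\'etale morphisms are not closed under composition, and Example \ref{ex:double} gives a short counterexample. The results of \cite{HR} do not depend on it. What is true is that every geometric morphism factors uniquely as a terminal-connected morphism followed by a \emph{transfinite composite} of pro-\'etale morphisms. We call the least number of pro-\'etale factors the \emph{length} $\ell(f)$. Thus $f$ has a (terminal-connected, pro-\'etale) factorization exactly when $\ell(f)\le 1$.

For morphisms out of $\PSh(M)$, the length is governed by the right-factorable submonoids of $M$. Put $\mu(M)=1$ if $M$ is right-factorably finitely generated. Otherwise let $\mu(M)$ be the least infinite regular cardinal $\nu$ such that $M$ is not the union of a strictly increasing $\nu$-indexed chain of right-factorable submonoids. Our main result, Theorem \ref{thm:main}, says that for every monoid $M$,
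\[
\max\{\ell(f)\ :\ N\text{ a monoid},\ f:\PSh(M)\to\PSh(N)\}\;=\;\mu(M).
\]
Moreover, every ordinal up to $\mu(M)$ is a length, provided that $\mu(M)\le\omega_1$ (as for all countable monoids) or that $M$ is free. For example, the topos underlying the Arithmetic Site \cite{CC} has morphisms of each length $\alpha\le\omega_1$ to toposes of monoid actions, and none longer.

The single step which we iterate is the construction of \cite{Osm,CO}. Iterating it is analogous to the classical passage from quasi-components to components of a space. The invariant $\mu(M)$ is modelled on the cofinality spectrum of a group, see \cite{ST}.

\subsection*{Overview}

Section \ref{sec:bg} contains the definitions and the counterexample. In Section \ref{sec:fact} we construct the factorization, prove the upper bound, and describe the first step in terms of biactions. In Section \ref{sec:univ} we show that every topos is pro-\'etale over some $\PSh(N)$, which frees us to use arbitrary codomains in examples. These examples occupy Section \ref{sec:lengths}, and the results are combined in Section \ref{sec:main}.

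\section{Background}\label{sec:bg}

All toposes are Grothendieck toposes, limits of toposes are bilimits, and 2-morphisms are natural transformations of inverse image functors. We write $\Gamma=\Hom(1,-)$.

\subsection{Terminal-connected and pro-\'etale morphisms}

\begin{definition}[{\cite[Definitions 5.3.3 and 5.4.6]{Osm}}]
A geometric morphism $g:\Fcal\to\Ecal$ is \textbf{terminal-connected} if $\Gamma(Y)\to\Gamma(g^*Y)$ is bijective for all $Y$ in $\Ecal$. A geometric morphism to $\Ecal$ is \textbf{pro-\'etale} if it has the form $\lim_i\Ecal/X_i\to\Ecal$ for a small cofiltered diagram $(X_i)$ in $\Ecal$.
\end{definition}

In the first definition it is enough to check surjectivity, since injectivity follows by applying surjectivity to the equalizer of two global elements.

A morphism $\Gcal\to\lim_i\Ecal/X_i$ is a morphism $u:\Gcal\to\Ecal$ with a compatible family $x_i\in\Gamma(u^*X_i)$. The 2-morphisms are those in $\Ecal$ which preserve the $x_i$. Compatible families for \emph{any} small diagram are classified by a pro-\'etale morphism, as one sees by passing to the limits of its finite subdiagrams.

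A small cofiltered limit of toposes $\Lcal=\lim_i\Lcal_i$ exists, and its underlying category is the limit of the categories $\Lcal_i$ along the direct image functors \cite[VI.8.2]{SGA}, \cite{Moe}. Writing $\pi_i$ for the projections, this gives $\Hom(Y,Z)=\lim_i\Hom(\pi_{i*}Y,\pi_{i*}Z)$. Hence every object is a filtered colimit
\begin{equation}\label{eq:colim}
Y\;\cong\;\colim_i\ \pi_i^*\pi_{i*}Y .
\end{equation}

\begin{definition}
An \textbf{$\alpha$-tower} over $\Ecal$ is an inverse system $(\Lcal_\beta)_{\beta\le\alpha}$ with $\Lcal_0=\Ecal$, in which each $\Lcal_{\beta+1}\to\Lcal_\beta$ is pro-\'etale and $\Lcal_\lambda=\lim_{\beta<\lambda}\Lcal_\beta$ at limit ordinals. We call $\Lcal_\alpha\to\Ecal$ \textbf{transfinitely pro-\'etale}. The \textbf{length} $\ell(f)$ of $f:\Fcal\to\Ecal$ is the least $\alpha$ such that $f$ factors as $\Fcal\to\Lcal_\alpha\to\Ecal$ for some $\alpha$-tower, with the first factor terminal-connected.
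\end{definition}

By induction and \eqref{eq:colim}, transfinitely pro-\'etale morphisms are localic: every object of $\Lcal_\alpha$ is a subquotient of an object pulled back from $\Ecal$.

\begin{lemma}\label{lem:orth}
Terminal-connected morphisms are left orthogonal to transfinitely pro-\'etale morphisms. In particular, a factorization into these two classes is unique up to equivalence.
\end{lemma}
\begin{proof}
Let $g:\Fcal\to\Gcal$ be terminal-connected and take $u:\Gcal\to\Ecal$. The lifts of $u$ to $\lim_i\Ecal/X_i$ form the set $\lim_i\Gamma(u^*X_i)$. Composition with $g$ identifies this with the set $\lim_i\Gamma(g^*u^*X_i)$ of lifts of $ug$. For a tower, apply this one stage at a time, using the universal property at limit stages.
\end{proof}

\begin{example}\label{ex:double}
Let $T=\Nbb\cup\{\infty_1,\infty_2\}$ be a convergent sequence with its limit doubled. The map $T\to\Nbb\cup\{\infty\}$ is a local homeomorphism onto a profinite space. So $f:\Sh(T)\to\Set$ is an \'etale morphism followed by a pro-\'etale one. If $f$ had a (terminal-connected, pro-\'etale) factorization, then by Lemma \ref{lem:orth} it would itself be pro-\'etale. But non-isomorphic points of $\lim_i\Set/S_i$ have different images in some $S_i$, whereas every locally constant function on $T$ takes the same value at $\infty_1$ and $\infty_2$. Therefore $\ell(f)=2$.
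\end{example}

\subsection{Right-factorable submonoids}

A submonoid $M'\subseteq M$ is \textbf{right-factorable} if $x,xy\in M'$ implies $y\in M'$. The stabilizer of an element of a right $M$-set is right-factorable. For $S\subseteq M$, let $\rf{S}$ be the smallest right-factorable submonoid containing $S$. Let $Y_S$ be the quotient of $M$ by the right congruence generated by the pairs $(1,s)$ with $s\in S$. The class of $1$ in $Y_S$ is $\rf{S}$ \cite[Lemma 2.12]{HR1}. We say that $M$ is \textbf{right-factorably finitely generated} if $M=\rf{S}$ for some finite $S$; see \cite[\S2.2]{HR1}.

\begin{definition}
Let $\CF(M)$ be the set of infinite regular cardinals $\nu$ such that $M$ is the union of a strictly increasing chain $(M_i)_{i<\nu}$ of right-factorable submonoids. We set $\mu(M)=1$ if $M$ is right-factorably finitely generated. Otherwise $\mu(M)$ is the least infinite regular cardinal outside $\CF(M)$.
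\end{definition}

We denote by $p:\Set\to\PSh(M)$ the canonical point. For $g:\PSh(M)\to\Lcal$, the stalk of $Y$ at $gp$ is the underlying set of $g^*Y$, and $\Gamma(g^*Y)$ is its set of fixed points.

\section{The (terminal-connected, transfinitely pro-\'etale) factorization}\label{sec:fact}

\subsection{The general case}

We recall the construction of \cite{Osm,CO}. For $f:\Fcal\to\Ecal$, let $\el(f)$ be the category of pairs $(X,x)$ with $X$ in $\Ecal$ and $x\in\Gamma(f^*X)$. It has finite limits. Since $\Gamma f^*$ is accessible, there is a set of pairs $(X_i,x_i)$ such that every pair receives a morphism from one of them. The full subcategory on any such set is cofiltered and initial, and we put
\[
\Pi(f)=\lim_i\Ecal/X_i .
\]
The $x_i$ define a factorization $\Fcal\to\Pi(f)\to\Ecal$. By initiality, the generic family on $\Pi(f)$ extends to all of $\el(f)$. So every $x\in\Gamma(f^*X)$ is the image of a global element $\bar x$ of the pullback of $X$ to $\Pi(f)$, naturally in $(X,x)$.

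This says nothing yet about the other objects of $\Pi(f)$, and we have to repeat the construction. The \textbf{canonical tower} of $f$ consists of the morphisms $g_\beta:\Fcal\to\Lcal_\beta$ given by $g_0=f$, by $\Lcal_{\beta+1}=\Pi(g_\beta)$, and by limits at limit ordinals.

\begin{proposition}\label{prop:stop}
Let $f:\Fcal\to\Ecal$ be a geometric morphism.
\begin{enumerate}
\item If every global element of a filtered colimit in $\Fcal$ lifts to one of the terms, then $g_1$ is terminal-connected.
\item If this holds for colimits of chains indexed by an infinite regular cardinal $\nu$, then $g_\nu$ is terminal-connected.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take $Y$ in $\Pi(f)$ and $y\in\Gamma(g_1^*Y)$. By \eqref{eq:colim}, $y$ lifts to a global element of $g_1^*\pi_i^*\pi_{i*}Y$ for some $i$. Write $\pi_{i*}Y$ as $W\to X_i$. The lift is then an element $w\in\Gamma(f^*W)$ over $x_i$. Now $\bar w$ lies over $\bar x_i$, so it is a global element of $\pi_i^*\pi_{i*}Y$. Its image in $Y$ pulls back to $y$.

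(2) Take $Y$ in $\Lcal_\nu$ and $y\in\Gamma(g_\nu^*Y)$. By \eqref{eq:colim}, $y$ lifts to some $w\in\Gamma(g_\beta^*\pi_{\beta*}Y)$ with $\beta<\nu$. The global element $\bar w$ is defined over $\Lcal_{\beta+1}$. Pull it back to $\Lcal_\nu$ and compose with the counit $\pi_\beta^*\pi_{\beta*}Y\to Y$.
\end{proof}

The terminal object of $\Fcal$ is $\nu$-presentable for some regular $\nu$, and both of our classes are closed under composition. Together with Lemma \ref{lem:orth}, this proves the following.

\begin{theorem}\label{thm:system}
Terminal-connected and transfinitely pro-\'etale morphisms form an orthogonal factorization system on the 2-category of toposes.
\end{theorem}

\subsection{The case of monoid actions}

\begin{proposition}\label{prop:upper}
For every geometric morphism $f:\PSh(M)\to\Ecal$, the morphism $g_{\mu(M)}$ is terminal-connected. In particular, $\ell(f)\le\mu(M)$.
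\end{proposition}
\begin{proof}
Take a fixed point of a filtered colimit of $M$-sets and represent it in one of the terms. The stabilizers of the images of this representative form a directed family of right-factorable submonoids with union $M$. If $M=\rf{S}$ with $S$ finite, one of them contains $S$ and so equals $M$. If the diagram is a $\nu$-chain with $\nu\notin\CF(M)$, again one of them equals $M$, since otherwise regularity gives a strictly increasing cofinal subchain of length $\nu$. Now apply Proposition \ref{prop:stop}.
\end{proof}

When $\Ecal=\PSh(N)$, the first step can be made explicit. We have $f^*=-\otimes_NA$ for an $[N,M)$-set $A$, that is, a set with compatible left $N$-action and right $M$-action which is flat over $N$ \cite[\S2.2]{HR}. Fix $S\subseteq M$ with $\rf{S}=M$. A \textbf{witness} $\delta$ consists of an element $a\in A$ and, for each $s\in S$, elements $c_s\in A$ and $n_s,n_s'\in N$ such that
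\[
a=n_sc_s,\qquad as=n_s'c_s .
\]
Let $X_\delta$ be the quotient of $N$ by the right congruence generated by the pairs $(n_s,n_s')$, and put $x_\delta=[1]\otimes a$.

\begin{proposition}\label{prop:explicit}
We have $\Pi(f)\simeq\lim_\delta\PSh(N)/X_\delta$, where the limit is over the full subcategory of $\el(f)$ on the pairs $(X_\delta,x_\delta)$. Further, $f$ is terminal-connected if and only if, for each witness $\delta$, we can write $a=nc$ with $c\in A$ and $[n]$ a fixed point of $X_\delta$.
\end{proposition}
\begin{proof}
By flatness, $\xi\otimes a=\xi'\otimes a'$ if and only if $a=nc$, $a'=n'c$ and $\xi n=\xi'n'$ for some $c,n,n'$. So $x_\delta$ is fixed by $S$, and hence by $M$. Conversely, if $\xi\otimes a\in X\otimes_NA$ is fixed, then the equations $\xi\otimes a=\xi\otimes as$ supply a witness $\delta$. The map $[1]\mapsto\xi$ is then a morphism $(X_\delta,x_\delta)\to(X,\xi\otimes a)$. This proves the first claim.

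It follows that $f$ is terminal-connected if and only if each $x_\delta$ equals $z\otimes a$ for a fixed point $z\in X_\delta$. By the criterion for equality, this means that $a=nc$ with $[n]=z$.
\end{proof}

For $S$ finite, Propositions \ref{prop:upper} and \ref{prop:explicit} describe the whole factorization. The single object $f_!(1)$ of \cite[\S4.1]{HR} is replaced by a cofiltered system of finitely presented cyclic $N$-sets.

\section{Pro-\'etale morphisms with codomain $\PSh(N)$}\label{sec:univ}

A topos which is \'etale over $\PSh(N)$ is a presheaf topos. We show that being pro-\'etale over some $\PSh(N)$ is no restriction at all.

We use the Comparison Lemma of Kock and Moerdijk \cite[\S2]{KM} in the following form. A faithful functor $F$ between small sites which is surjective on objects induces an equivalence of sheaf toposes, provided that:
\begin{enumerate}
\item[(a)] $F$ sends covering sieves to covering families;
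\item[(b)] for each $w:Fd\to Fd'$, the arrows $u$ into $d$ such that $w\circ Fu$ is the image of an arrow into $d'$ cover $d$;
\item[(c)] for each covering sieve $R$ on $Fd$, the arrows $u$ into $d$ with $Fu\in R$ cover $d$.
\end{enumerate}

\begin{lemma}\label{lem:graded}
For every topos $\Ecal$ there are a small category $\Dcal$, a directed poset $\Lambda$ without maximal elements and a function $\lev:\mathrm{ob}\,\Dcal\to\Lambda$ with the following properties. Every non-identity arrow $d'\to d$ has $\lev(d')>\lev(d)$. The topos $\Ecal$ is the intersection of the open subtoposes of $\PSh(\Dcal)$ given by the sieves $U_t=\{d:\lev(d)\ge t\}$, for $t\in\Lambda$.
\end{lemma}
\begin{proof}
The topos $\Ecal$ classifies a geometric theory, whose signature we may take to be relational. So it is a subtopos of the classifying topos of the empty theory in that signature. The latter is $\PSh(\Ccal)$, with $\Ccal$ dual to the category of finitely presented structures \cite[D3.1]{Ele}. These structures are finite. Thus $\Ecal\simeq\Sh(\Ccal,J)$, where $\Ccal$ has finite hom-sets.

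List the $J$-covering sieves as $R_i$, on objects $c_i$, with $i$ in an infinite set. Let $\Lambda$ be the poset of finite sets of indices. For $c$ in $\Ccal$ and $t\in\Lambda$, put
\[
R(c,t)=\bigcap_{i\in t}\ \bigcap_{w:c\to c_i}w^*R_i .
\]
This intersection is finite, so it is a covering sieve. Note that
\begin{equation}\label{eq:stable}
u\in R(c,t)\text{ and }w:c\to c'\quad\Longrightarrow\quad wu\in R(c',t).
\end{equation}
The objects of $\Dcal$ are the pairs $(c,s)$ with $s\in\Lambda$, and $\lev(c,s)=s$. Besides identities, the arrows $(c',t)\to(c,s)$ exist only for $t\supsetneq s$, and they are the arrows $c'\to c$ in $R(c,t)$. They compose by \eqref{eq:stable}.

The intersection of the open subtoposes is the topos of sheaves for the topology generated by the sieves $S_t(d)$ of arrows into $d$ with domain in $U_t$. We apply the Comparison Lemma to the projection $F:\Dcal\to\Ccal$, which is faithful and surjective on objects.

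The image of $S_t(c,s)$ contains $R(c,t')$ for any $t'\supsetneq s\cup t$, so it covers $c$. The sieves in $\Dcal$ all of whose pullbacks have covering image form a topology. This topology contains the sieves $S_t(d)$, as they are stable under pullback, and (a) follows. For (b), with $d=(c,s)$ and $d'=(c',s')$, use $S_t(d)$ with $t\supsetneq s\cup s'$ and apply \eqref{eq:stable}. For (c), with $R=R_i$, use $S_t(d)$ with $t\supsetneq s$ and $i\in t$.
\end{proof}

\begin{theorem}\label{thm:univ}
For every topos $\Ecal$ there are a monoid $N$ and a pro-\'etale morphism $h:\Ecal\to\PSh(N)$. It can be chosen so that $hr$ is pro-\'etale for every pro-\'etale $r:\Lcal\to\Ecal$.
\end{theorem}
\begin{proof}
Take $\Dcal$ as in Lemma \ref{lem:graded}, and let $N$ be its universal monoid. It is generated by the non-identity arrows, subject to $u\cdot v=u\circ v$ for composable pairs. A composite of non-identity arrows is never an identity. So, by associativity, the elements of $N$ are the \emph{reduced} words, in which no two adjacent letters are composable.

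Let $X$ be the set of pairs $(d,w)$, with $d$ an object of $\Dcal$ and $w$ a reduced word which is empty or whose first letter does not have codomain $d$. For a generator $u:d'\to d$, set $(d,\varnothing)\cdot u=(d',\varnothing)$. In all other cases set $(d,w)\cdot u=(d,wu)$, reducing $wu$ if necessary. This respects the relations, so $X$ is a right $N$-set.

We have $\PSh(N)/X\simeq\PSh(\int_NX)$, where $\int_NX$ is the category of elements. A reduced word of length at least two never takes $(d,\varnothing)$ to an element $(d',\varnothing)$. Hence the full subcategory of $\int_NX$ on these elements is $\Dcal$. The remaining elements form a sub-$N$-set $W$. It follows that $\PSh(\Dcal)$ is the closed subtopos of $\PSh(N)/X$ complementary to $W$.

Consider the sub-$N$-sets $X_t=\{(d,w):\lev(d)\ge t\}$, and let $\Ecal'$ be the intersection of the corresponding open subtoposes of $\PSh(N)/X$. If $x=(d,w)\in W$ and $t>\lev(d)$, then $xN\cap X_t=\varnothing$. So $W$ becomes initial in $\Ecal'$, which means that $\Ecal'\subseteq\PSh(\Dcal)$. Since $X_t$ restricts to $U_t$, we get
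\[
\Ecal\simeq\Ecal'=\lim_t\PSh(N)/X_t .
\]
Finally, let $\iota:\Ecal\to\PSh(N)/X$ be the inclusion and let $(Y_i)$ be a cofiltered diagram in $\Ecal$. Since $\iota^*\iota_*Y_i\cong Y_i$, comparing universal properties gives
\[
\lim_i\Ecal/Y_i\;\simeq\;\lim_{i,t}\PSh(N)/(\iota_*Y_i\times_XX_t).\qedhere
\]
\end{proof}

\begin{corollary}
Every topos which receives a terminal-connected morphism from $\PSh(M)$ is the intermediate topos in the (terminal-connected, pro-\'etale) factorization of some morphism $\PSh(M)\to\PSh(N)$.
\end{corollary}

\section{Morphisms of prescribed length}\label{sec:lengths}

\subsection{A criterion for lower bounds}

Let $f:\PSh(M)\to\Ecal$ be a geometric morphism, put $a=fp$, and let $b$ be a point of $\Ecal$. Suppose given a set $V$ of morphisms $a\to b$ which carries an abelian group structure, together with a decreasing ordinal-indexed family of subgroups $V^\gamma$ with $V^0=V$. Consider the following conditions.
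\begin{enumerate}
\item[(C1)] Let $W$ be in $\Ecal$ and $w\in a^*W$. Every $v\in V^{\gamma+1}$ is joined to $0$ by a finite sequence in $V^\gamma$, in which any two consecutive terms agree on $wm$ for some $m\in M$ depending on the pair.
\item[(C2)] Let $f\cong f'g$ with $g:\PSh(M)\to\Lcal$ terminal-connected, and let $c$ be a point of $\Lcal$ over $b$. If $0$ and $v\in V$ both lift to morphisms $gp\to c$, then $v=0$.
\end{enumerate}

\begin{proposition}\label{prop:criterion}
If (C1) and (C2) hold and $V^\beta\ne0$, then $\ell(hf)>\beta$ for every pro-\'etale $h:\Ecal\to\Ecal_0$.
\end{proposition}
\begin{proof}
Suppose not. After padding with identities, $hf$ factors through a $\beta$-tower $(\Lcal_\gamma)$ over $\Ecal_0$, by morphisms $g_\gamma:\PSh(M)\to\Lcal_\gamma$ with $g_\beta$ terminal-connected. We construct points $b_\gamma$ of $\Lcal_\gamma$ and, for $v\in V^\gamma$, morphisms $v_\gamma:g_\gamma p\to b_\gamma$, each lying over the preceding ones. Start with $b_0=hb$ and $v_0=hv$. At limit stages use the universal property of the limit.

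For the successor step, we claim that
\begin{equation}\label{eq:agree}
v_\gamma(y)=0_\gamma(y)\qquad\text{for all }v\in V^{\gamma+1},\ Y\text{ in }\Lcal_\gamma,\ y\in\Gamma(g_\gamma^*Y).
\end{equation}
Indeed, $Y$ is a quotient of a subobject $Y'$ of the pullback of some $W$ in $\Ecal_0$. Lift $y$ to an element $w\in(g_\gamma p)^*Y'\subseteq a^*h^*W$. If $u,u'\in V^\gamma$ agree on $wm$, then $u_\gamma$ and $u_\gamma'$ agree on its image $ym=y$. So \eqref{eq:agree} follows from (C1).

Now write $\Lcal_{\gamma+1}=\lim_i\Lcal_\gamma/Y_i$, so that $g_{\gamma+1}$ is given by fixed points $y_i\in\Gamma(g_\gamma^*Y_i)$. Let $b_{\gamma+1}$ be $b_\gamma$ equipped with the elements $0_\gamma(y_i)$. By \eqref{eq:agree}, $v_\gamma$ lifts to $\Lcal_{\gamma+1}$ for every $v\in V^{\gamma+1}$.

By Lemma \ref{lem:orth} there is $f':\Lcal_\beta\to\Ecal$ over $\Ecal_0$ with $f'g_\beta\cong f$. Both $f'0_\beta:a\to f'b_\beta$ and $0:a\to b$ lie over $0_0$. As $h$ is pro-\'etale, a morphism out of $a$ is determined, together with its codomain, by its image under $h$. We may therefore identify $f'b_\beta$ with $b$, and then $f'v_\beta=v$ for all $v\in V^\beta$. By (C2), $V^\beta=0$, a contradiction.
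\end{proof}

Our codomains $\Ecal$ will classify geometric theories \emph{over $\PSh(M)$}. A model in $\Gcal$ consists of a geometric morphism $q:\Gcal\to\PSh(M)$, that is, a flat left $M$-object, together with further sorts. Each of these lies over $q^*X$ for a specified $M$-set $X$, and we omit $q^*$ from the notation.

In each case there will be a \textbf{unit model} $\Ub$ in $\PSh(M)$, in which every further sort equals the $M$-set that it lies over. We let $f$ classify $\Ub$. The point $b$ will be a model $\Bb$ in $\Set$ with $q=p$. The elements of $V$ will be homomorphisms $\Ub\to\Bb$ over the identity of $q$; these are families of sections compatible with the structure.

Every object of $\Ecal$ is covered by subobjects of finite products of sorts. So each $w\in a^*W$ has a \textbf{support}: a finite set of elements of the further sorts of $\Ub$, such that members of $V$ which agree there agree on $w$. Its translate by $m$ is a support for $wm$. Taking partial sums, we see that (C1) is implied by:
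\begin{enumerate}
\item[(C1$'$)] For any finite set of elements of the further sorts of $\Ub$, each $v\in V^{\gamma+1}$ is a finite sum of members of $V^\gamma$, each of which agrees with $0$ on some translate of that set.
\end{enumerate}
For upper bounds we have the following.

\begin{lemma}\label{lem:local}
Let $\Lcal$ classify models equipped with a homomorphism from $\Ub$ over the identity of $q$. Then the morphism $g:\PSh(M)\to\Lcal$ classifying $(\Ub,\id)$ is terminal-connected.
\end{lemma}
\begin{proof}
For the structure morphism $q:\Lcal\to\PSh(M)$ we have $qg\cong\id$. The generic homomorphism is a morphism from $(q^*\Ub,\id)$ to the generic model. It gives a natural transformation $\varepsilon:q^*g^*\Rightarrow\id$ with $g^*\varepsilon$ the identity. Any $y\in\Gamma(g^*Y)$ is then the image of $\varepsilon_Y\circ q^*y\in\Gamma(Y)$.
\end{proof}

\subsection{The construction for graphs}

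By a \textbf{graph} we mean an $M$-set $X$ of vertices and $M$-sets $X_s$ of edges, for $s$ in a set $S$ of labels, with equivariant maps $X_s\to X$ written $e\mapsto e^-$ and $e\mapsto e^+$. For $S'\subseteq S$, let $X/S'$ be the $M$-set of connected components when only edges with labels in $S'$ are used. We always assume that $X/S=1$.

\begin{definition}
A subset $S'\subseteq S$ is \textbf{small} if $X/S'$ has no fixed point. The graph is \textbf{$\alpha$-slow} if finite subsets of $S$ are small and, for each limit ordinal $\lambda<\alpha$, the set $S$ is the union of an increasing chain of small subsets indexed by $\cf\lambda$.
\end{definition}

Subsets of small sets are small. Fix $\alpha\ge1$ and an $\alpha$-slow graph. For $0<\beta<\alpha$ we choose $\phi_\beta:S\to\beta$ as follows. Let $\phi_{\delta+1}$ be constant with value $\delta$. For a limit $\lambda$, take a chain $(S_i)_{i<\cf\lambda}$ as in the definition and an increasing cofinal sequence of \emph{successor} ordinals $\lambda_i<\lambda$. Put $\phi_\lambda(s)=\lambda_i$ for the least $i$ with $s\in S_i$. Then, for $\gamma<\lambda$,
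\begin{equation}\label{eq:slow}
\{s:\phi_\lambda(s)<\gamma\}\text{ is small, and remains so after adding finitely many labels.}
\end{equation}

We define a forest of \textbf{nodes}, each with a rank. There is one root of rank $\beta$ for each $\beta<\alpha$. A node $j$ of positive rank has a child $js$ for each $s\in S$, with $\rk(js)=\phi_{\rk(j)}(s)$. Nodes of rank $0$ have no children.

Our theory has a sort $Z_j\to X$ for every node $j$. For $e\in X_s$ and $z\in Z_{js}(e^-)$, it has a bijection between fibres
\[
\theta_j(e,z):Z_j(e^-)\longrightarrow Z_j(e^+).
\]
If $\rk(j)=0$, the parameter $z$ is absent. Let $f_\alpha:\PSh(M)\to\Ecal$ classify the unit model.

To define $\Bb$, take the $\Fbb_2$-vector spaces $C_j=\Fbb_2$ for roots and $C_{js}=C_j^{X_s}$ (all functions) for children. Put $Z_j=X\times C_j$, and let $\theta_j(e,(e^-,c'))$ send $(e^-,c)$ to $(e^+,c+c'(e))$. In rank $0$ the term $c'(e)$ is omitted.

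For $y:X\to C_j$, write $(\partial_sy)(e)=y(e^+)-y(e^-)$ for $e\in X_s$. The homomorphisms $\Ub\to\Bb$ are the families of functions $v_j:X\to C_j$ such that $v_j$ is constant when $\rk(j)=0$, and otherwise
\begin{equation}\label{eq:hom}
(\partial_sv_j)(e)=v_{js}(e^-)(e)\qquad(s\in S,\ e\in X_s).
\end{equation}
They form a group $V$, and we put
\[
V^\gamma=\{v\in V:\ v_j=0\text{ whenever }\rk(j)<\gamma\}.
\]
For $\beta<\alpha$ we have $V^\beta\neq0$: take the constant function $1$ at the root of rank $\beta$, and zero elsewhere.

\begin{lemma}\label{lem:C1}
Condition (C1$'$) holds.
\end{lemma}
\begin{proof}
We may take the finite set to be $\Psi\times\Phi$, where $\Psi$ is a finite set of nodes closed under taking parents and $\Phi\subseteq X$ is finite and non-empty. Let $v\in V^{\gamma+1}$.

\emph{Decomposition.} Call $y:X\to C_j$ \emph{admissible} if it is constant in case $\rk(j)=0$, and if $y(e^-)(e)=0$ for all $e\in X_s$ in case $j$ is a child $is$. For admissible $y$, let $[j,y]$ have component $y$ at $j$, the constant function with value $\partial_sy\in C_{js}$ at each child $js$, and zero elsewhere. Then $[j,y]\in V$.

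Put $y_j=v_j$ for roots, and $y_{js}=v_{js}-\partial_sv_j$, where $\partial_sv_j$ is viewed as a constant function. These functions are admissible by \eqref{eq:hom}, and $\partial_sy_j=\partial_sv_j$. Hence
\[
v=\sum_j\,[j,y_j],
\]
with at most two terms contributing at each node. If $\rk(js)\le\gamma$, then $v_{js}=0$, so $\partial_sv_j=0$ and $y_{js}=0$. Thus every term lies in $V^{\gamma+1}$. The sum of the terms with $j\notin\Psi$ lies in $V^\gamma$ and vanishes at all nodes of $\Psi$. It remains to treat a single term $u=[j,y]\in V^{\gamma+1}$, with $\rk(j)>\gamma$.

\emph{Choice of labels.} Choose a small $S'\subseteq S$ which contains the labels occurring in $\Psi$, and enough labels to put $\Phi$ in one component of $X/S'$. If $\rk(j)$ is $\lambda$ or $\lambda+1$ for a limit ordinal $\lambda>\gamma$, we also include all $s$ with $\phi_\lambda(s)<\gamma$, which is possible by \eqref{eq:slow}. We then have
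\begin{equation}\label{eq:ranks}
\rk(js)<\gamma\ \Rightarrow\ s\in S',\qquad\quad \rk(jss')<\gamma<\rk(js)\ \Rightarrow\ s'\in S'.
\end{equation}
Indeed, the first hypothesis forces $\rk(j)$ to be a limit. The second forces $\rk(js)$ to be a limit $\lambda$. Since children of nodes of limit rank have successor rank, this gives $\rk(j)=\lambda+1$.

\emph{Cutting off.} Let $\chi:X\to\Fbb_2$ be the indicator function of the component of $X/S'$ containing $\Phi$. That component is not a fixed point, so $\chi$ vanishes on $\Phi m$ for some $m\in M$. Put $c_s=\partial_sy$, which is zero if $\rk(js)\le\gamma$. Define $\epsilon_s\in C_{js}$ by
\[
\epsilon_s(e)=\big(\chi(e^+)-\chi(e^-)\big)\,y(e^+).
\]
Let $u'$ have components
\[
u'_j=\chi y,\qquad u'_{js}=\chi c_s+\epsilon_s,\qquad u'_{jss'}=\text{the constant }\partial_{s'}(\chi c_s),
\]
and zero elsewhere. Equation \eqref{eq:hom} holds at $j$ because $\partial_s(\chi y)(e)=\chi(e^-)c_s(e)+\epsilon_s(e)$. It holds at the parent of $j$ because $\chi y$ is admissible, and at the other nodes by construction. If $\rk(js)=0$, then $c_s=0$ and $u'_{js}$ is constant. So $u'\in V$.

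We have $\epsilon_s=0$ for $s\in S'$, and $\partial_{s'}(\chi c_s)=0$ if $s'\in S'$ or $\rk(js)\le\gamma$. By \eqref{eq:ranks} it follows that $u'\in V^\gamma$. It also follows that $u'=\chi u$ at all nodes of $\Psi$. Hence $u'$ vanishes on $\Psi\times\Phi m$, and $u-u'$ vanishes on $\Psi\times\Phi$.
\end{proof}

\begin{lemma}\label{lem:C2}
Condition (C2) holds.
\end{lemma}
\begin{proof}
Consider the model in $\Lcal$ classified by $f'$. By induction on rank we construct subobjects $Z_j^\circ\subseteq Z_j$ with $g^*Z_j^\circ=X$ and $c^*Z_j^\circ=X\times\{0\}$.

Let $Q_j$ be the quotient of $Z_j$ which identifies $\zeta$ with $\theta_j(e,z)(\zeta)$ for all $s$, all $e\in X_s$ and all $z\in Z_{js}^\circ(e^-)$. In rank $0$ there is no $z$. This is a coequalizer, so $g^*Q_j=X/S=1$ and $c^*Q_j=C_j$. Since $g$ is terminal-connected, $Q_j$ has a global element. Its stalk at $c$ is $0\in C_j$, because the lift of $0\in V$ preserves global elements. Let $Z_j^\circ$ be the fibre of $Z_j\to Q_j$ over this element.

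A lift of $v$ maps $(gp)^*Z_j^\circ=X$ into $c^*Z_j^\circ=X\times\{0\}$. So $v_j=0$ for all $j$.
\end{proof}

\begin{proposition}\label{prop:graph}
For an $\alpha$-slow graph, $\ell(hf_\alpha)\ge\alpha$ for every pro-\'etale $h$ with domain $\Ecal$. If the underlying undirected graph is a tree, then also $\ell(f_\alpha)\le\alpha$.
\end{proposition}
\begin{proof}
The first claim follows from Proposition \ref{prop:criterion} and the two lemmas.

For $\beta\le\alpha$, let $\Lcal_\beta$ classify models with sections $\sigma_j:X\to Z_j$, for $\rk(j)<\beta$, such that $\theta_j(e,\sigma_{js}(e^-))$ sends $\sigma_j(e^-)$ to $\sigma_j(e^+)$. This system is continuous at limit ordinals.

Over $\Lcal_\beta$, each $Z_j$ with $\rk(j)=\beta$ carries the bijections $\theta_j(e,\sigma_{js}(e^-))$, and hence an action of the free groupoid on the graph. For a tree, that groupoid is $X\times X\rightrightarrows X$. This remains true in $\Lcal_\beta$, because inverse image functors preserve free groupoids. By descent along the epimorphism $X\to1$, we get $Z_j\cong X\times Q_j$, and the permitted sections $\sigma_j$ correspond to the global elements of $Q_j$. So $\Lcal_{\beta+1}\to\Lcal_\beta$ is pro-\'etale. Finally, $\PSh(M)\to\Lcal_\alpha$ is terminal-connected by Lemma \ref{lem:local}.
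\end{proof}

\subsection{The finite case}

A suitable tree need not exist. For finite lengths we can do without one, by building the descent conditions into the theory.

\begin{proposition}\label{prop:finite}
Suppose that $M$ is not right-factorably finitely generated, and let $1\le n<\omega$. There is a morphism $f:\PSh(M)\to\Ecal$ with $\ell(f)\le n$, such that $\ell(hf)\ge n$ for every pro-\'etale $h$ with domain $\Ecal$.
\end{proposition}
\begin{proof}
Below, $k$ and $l$ range over the finite subsets of $M$. The $M$-sets $Y_l$ form a filtered diagram with colimit $1$.

\emph{Systems.} In a topos over $\PSh(M)$, a \emph{system} is a family of objects $R_l\to Y_l$ with functorial restriction maps $R_{l'}\times_{Y_{l'}}Y_l\to R_l$ over $Y_l$, for $l\subseteq l'$. We also allow systems defined only for $l\supseteq k$. A \emph{section} is a compatible family of sections $Y_l\to R_l$. A morphism of systems $P\to R$ is a \emph{covering} if its squares with the restriction maps are pullbacks.

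Let $\sigma$ be a section of $R$ and let $P\to R$ be a covering. Then $\sigma^*P_l$ is the pullback of $\sigma^*P_{l'}$ along $Y_l\to Y_{l'}$. As filtered colimits commute with finite limits, $\sigma^*P_l\cong Y_l\times Q$ with $Q=\colim_l\sigma^*P_l$. So the sections of $P$ over $\sigma$ are the global elements of $Q$.

\emph{The theory.} A model consists of:
\begin{itemize}
\item systems $R^1,\dots,R^n$, and a section of $R^n$;
\item for $0\le i<n$ and each $k$, a covering $P^{i,k}\to R^{i+1}$ defined for $l\supseteq k$, with functorial morphisms $P^{i,k'}\to P^{i,k}$ over $R^{i+1}$ for $k\subseteq k'$;
\item for $1\le i<n$, a morphism from the diagonal system $(P^{i,l}_l)_l$ to $R^i$.
\end{itemize}
Let $f$ classify the unit model. Given a section of $R^{i+1}$, choosing compatible sections of all the $P^{i,k}$ over it means choosing compatible global elements of a diagram. This is a pro-\'etale step, and for $i\ge1$ it yields a section of $R^i$. Doing so for $i=n-1,\dots,0$ gives an $n$-tower, whose top $\Lcal_n$ classifies models with a homomorphism from $\Ub$. By Lemma \ref{lem:local}, $\ell(f)\le n$.

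Condition (C2) follows as well. By Lemma \ref{lem:orth}, the morphism $f'$ in (C2) lifts to $\Lcal_n$ compatibly with $g$. So $c$ determines a homomorphism $\sigma:\Ub\to\Bb$, and any $v$ which lifts to $gp\to c$ equals $\sigma$.

\emph{The model $\Bb$.} A system in $\Set$ is a presheaf on the poset of pairs $(l,y)$ with $y\in Y_l$. We view $y$ as a subset of $M$. Starting from $R^0=0$, we define presheaves of $\Fbb_2$-vector spaces recursively. Put $Q^0_l=\Fbb_2$, and $Q^i_l=\prod_{y\in Y_l}R^i(l,y)$ for $i\ge1$, with the evident maps $Q^i_l\to Q^i_k$ for $k\subseteq l$. Put
\[
P^i(l,y)=\{\text{functions }y\to Q^i_l\}\oplus R^i(l,y),\qquad R^{i+1}(l,y)=P^i(l,y)/Q^i_l .
\]
Here $\xi\in Q^i_l$ is embedded as the constant function $\xi$ paired with the component $\xi_y$ (with $0$ if $i=0$).

Let $P^{i,k}(l,y)$ be the pushout of $P^i(l,y)$ along $Q^i_l\to Q^i_k$. It is an extension of $R^{i+1}(l,y)$ by $Q^i_k$, and restriction is the identity on $Q^i_k$. So $P^{i,k}\to R^{i+1}$ is a covering. The diagonal system is $P^i$, which maps to $R^i$ by the second projection. With the zero section of $R^n$, this defines $\Bb$.

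For a section $\pi$ of $P^i$, write $[\pi]$ for its image in $R^{i+1}$. Let $V$ be the group of tuples of sections $v_i=(w_i,[v_{i-1}])$ of $P^i$, for $0\le i<n$, with $[v_{n-1}]=0$; here $[v_{-1}]$ means $0$. Each tuple defines a homomorphism $\Ub\to\Bb$. Let $V^\gamma$ consist of the tuples with $v_i=0$ for $i\ge n-\gamma$. Taking $w_0$ constant equal to $1$ and $v_i=0$ for $i\geq1$ shows that $V^{n-1}\ne0$. By Proposition \ref{prop:criterion}, only (C1$'$) remains to be checked.

\emph{Cutting off.} Given finitely many pairs $(l,y)$, choose $k$ containing each $l$ and an element of each $y$. Then each $y$ lies in $\rf{k}$. Choose $m\notin\rf{k}$, and let $\chi:M\to\Fbb_2$ be the indicator function of $\rf{k}$. It factors through $Y_k$. It equals $1$ on each of the given classes $y$, and $0$ on their translates by $m$.

Let $v\in V^{\gamma+1}$. We may assume that $j=n-\gamma-1$ is at least $1$, since otherwise $v=0$. Note that $v_j=0$, and so $[v_{j-1}]=0$. A section $\rho$ of $R^j$ gives compatible elements of the $Q^j_l$, and hence a section $\rho^\flat$ of $P^j$ with second component $\rho$ and $[\rho^\flat]=0$. Define recursively
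\[
v'_i=(\chi w_i,[v'_{i-1}])\quad(i<j),\qquad v'_j=[v'_{j-1}]^\flat,\qquad v'_i=0\quad(i>j).
\]
Then $v'\in V^\gamma$. For $l\subseteq k$, the function $\chi$ is constant on every $y\in Y_l$, so by induction $v'_i(l,y)=\chi(y)v_i(l,y)$ for $i<j$. In particular $[v'_{j-1}]$ vanishes at all such $(l,y)$, so the same formula holds for $i\ge j$. Hence $v-v'$ vanishes at the given pairs, and $v'$ vanishes at their translates by $m$.
\end{proof}

\section{Application: the lengths attained by a monoid}\label{sec:main}

It remains to supply the graphs.

\begin{lemma}\label{lem:graphs}
Suppose that $M$ is not right-factorably finitely generated.
\begin{enumerate}
\item There is a $\mu(M)$-slow graph.
\item If $\omega\in\CF(M)$, there is an $\omega_1$-slow tree.
\item If $M$ is free, there is a $\mu(M)$-slow tree.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take $X=M$ and $S=M$, with $X_s=M$, $e^-=e$ and $e^+=se$. Then $X/S'=Y_{S'}$. If $Y_{S'}$ has a fixed point $[m]$, then the generator of $Y_{S'\cup\{m\}}$ is fixed, so $\rf{S'\cup\{m\}}=M$. Therefore finite sets are small. So are the members of any chain of proper right-factorable submonoids with union $M$. For a limit ordinal $\lambda<\mu(M)$ we have $\cf\lambda\in\CF(M)$, which gives the required chain.

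(2) Let $M_0\subsetneq M_1\subsetneq\cdots$ be right-factorable with union $M$. Take $X=\bigsqcup_nY_{M_n}$ and $S=\Nbb$, with $X_n=Y_{M_n}$. Each $e\in X_n$ joins $e^-=e$ to its image $e^+\in Y_{M_{n+1}}$. This graph is connected because $\colim_nY_{M_n}=1$. It has no cycles, because each vertex has exactly one edge to a higher level. We have $X/\{0,\dots,n-1\}=\bigsqcup_{i\ge n}Y_{M_i}$, which has no fixed point by the argument in (1). Every countable limit ordinal has cofinality $\omega$, so the tree is $\omega_1$-slow.

(3) Let $M$ be free on a set $S$ of infinite cardinality $\kappa$. The submonoid generated by any subset of $S$ is right-factorable, and an exhausting chain of regular length greater than $\kappa$ must reach $M$. So $\CF(M)$ consists of the infinite regular $\nu\le\kappa$, and $\mu(M)=\kappa^+$. Use the graph in (1), keeping only the labels in $S$; it is a tree. For $S'\subsetneq S$, the elements of $X/S'$ are the words which do not begin with a letter of $S'$, and none is fixed by a letter outside $S'$. So all proper subsets are small, and the tree is $\kappa^+$-slow.
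\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a monoid.
\begin{enumerate}
\item Every geometric morphism with domain $\PSh(M)$ has length at most $\mu(M)$.
\item There are a monoid $N$ and a geometric morphism $\PSh(M)\to\PSh(N)$ of length exactly $\mu(M)$.
\item Let $\alpha\le\mu(M)$, and suppose that $\alpha\le\omega_1$ or that $M$ is free. Then there are a monoid $N$ and a geometric morphism $\PSh(M)\to\PSh(N)$ of length exactly $\alpha$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Proposition \ref{prop:upper}. The identity has length $0$. The morphism to $\PSh(\mathbb{Z}/2)$ induced by the trivial homomorphism is essential but not terminal-connected, so it has length $1$ by \cite[\S4.1]{HR}. This settles the case $\mu(M)=1$, and we now assume that $\mu(M)$ is infinite.

For any $f:\PSh(M)\to\Ecal$, Theorem \ref{thm:univ} provides a pro-\'etale $h:\Ecal\to\PSh(N)$ which can be absorbed into the first stage of any tower over $\Ecal$. So $\ell(f)\le\alpha$ implies $\ell(hf)\le\alpha$, for $\alpha\ge1$.

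For (2), apply Proposition \ref{prop:graph} to the graph of Lemma \ref{lem:graphs}(1). It gives $\ell(hf_{\mu(M)})\ge\mu(M)$, and equality holds by (1).

For (3), finite $\alpha$ are covered by Proposition \ref{prop:finite}. If $\omega\notin\CF(M)$, the only other case is $\alpha=\omega=\mu(M)$, which is (2). In the remaining cases Lemma \ref{lem:graphs} gives an $\alpha$-slow tree, and $\ell(hf_\alpha)=\alpha$ by Proposition \ref{prop:graph}.
\end{proof}

\begin{corollary}
For a monoid $M$, the following are equivalent:
\begin{enumerate}
\item every geometric morphism $\PSh(M)\to\PSh(N)$, for every monoid $N$, has a (terminal-connected, pro-\'etale) factorization;
\item every geometric morphism with domain $\PSh(M)$ has such a factorization;
\item every geometric morphism with domain $\PSh(M)$ has finite length;
\item $M$ is right-factorably finitely generated.
\end{enumerate}
In this case the intermediate topos for $f$ is $\Pi(f)$.
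\end{corollary}

\begin{example}\
\begin{enumerate}
\item Finitely generated monoids have $\mu(M)=1$. So do monoids with a zero, since $\rf{\{0\}}=M$.
\item A countable monoid has $\mu(M)=1$ or $\mu(M)=\omega_1$. For the multiplicative monoid of positive integers, the first $n$ primes generate a proper right-factorable submonoid for each $n$. So the lengths are exactly the ordinals $\alpha\le\omega_1$.
\item The right-factorable submonoids of a group are its subgroups. The group of all permutations of $\Nbb$ is uncountable, and is not the union of a countable chain of proper subgroups \cite{MN}. So the lengths are exactly the ordinals $\alpha\le\omega$.
\item For the free monoid on $\kappa\ge\omega$ generators, the lengths are exactly the ordinals $\alpha\le\kappa^+$. In particular, every ordinal is the length of a geometric morphism between toposes of monoid actions.
\end{enumerate}
\end{example}

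\begin{remark}
Theorem \ref{thm:main} determines the greatest length for every monoid, and the whole set of lengths when $\mu(M)\le\omega_1$ or $M$ is free. For the remaining monoids, which are all uncountable, we do not know whether every $\alpha$ with $\omega_1<\alpha<\mu(M)$ occurs.
\end{remark}

\begin{thebibliography}{99}

\bibitem{SGA} M.~Artin, A.~Grothendieck and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 2}, Lecture Notes in Math.\ 270, Springer, 1972.

\bibitem{Car} O.~Caramello, \emph{Denseness conditions, morphisms and equivalences of toposes}, arXiv:1906.08737.

\bibitem{CO} O.~Caramello and A.~Osmond, \emph{On a (terminally connected, pro-etale) factorization of geometric morphisms}, arXiv:2502.04213.

\bibitem{CC} A.~Connes and C.~Consani, \emph{The arithmetic site}, C.~R.~Math.\ Acad.\ Sci.\ Paris \textbf{352} (2014), 971--975.

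\bibitem{HR1} J.~Hemelaer and M.~Rogers, \emph{Monoid properties as invariants of toposes of monoid actions}, arXiv:2004.10513.

\bibitem{HR} J.~Hemelaer and M.~Rogers, \emph{Geometric morphisms between toposes of monoid actions: factorization systems}, arXiv:2203.09133.

\bibitem{Ele} P.~T.~Johnstone, \emph{Sketches of an Elephant: A Topos Theory Compendium}, Oxford University Press, 2002.

\bibitem{KM} A.~Kock and I.~Moerdijk, \emph{Presentations of \'etendues}, Cahiers Topologie G\'eom.\ Diff\'erentielle Cat\'eg.\ \textbf{32} (1991), 145--164.

\bibitem{MN} H.~D.~Macpherson and P.~M.~Neumann, \emph{Subgroups of infinite symmetric groups}, J.~London Math.\ Soc.\ (2) \textbf{42} (1990), 64--84.

\bibitem{Moe} I.~Moerdijk, \emph{Continuous fibrations and inverse limits of toposes}, Compositio Math.\ \textbf{58} (1986), 45--72.

\bibitem{Osm} A.~Osmond, \emph{Local right biadjoints, bistable pseudofunctors and 2-geometries for Grothendieck topoi}, arXiv:2108.12697.

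\bibitem{ST} S.~Shelah and S.~Thomas, \emph{The cofinality spectrum of the infinite symmetric group}, J.~Symbolic Logic \textbf{62} (1997), 902--916.

\end{thebibliography}

\end{document}
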